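\documentclass{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\sD}{{\mathsf D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Der}{{\rm Der}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Multiderivations of arrangements of bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simply laced Weyl arrangement is defined by the shortest vectors of a lattice over $\Z$. We consider the arrangement defined by all vectors of bounded height in a lattice over $\F_q[t]$, and show that it is free for every rank and every bound. We prove counterparts of Terao's theorem on Coxeter multiarrangements and of the freeness of the extended Catalan and ideal-Shi arrangements. The bases are given by one closed formula, in which Carlitz's difference operator replaces the primitive derivation. For a large class of subarrangements we show that freeness is equivalent to the freeness of an arrangement of higher rank over $\F_q$. It is therefore unchanged when $t$ is specialized to an element of sufficiently large degree. Over $\Z$, in rank at least three, freeness fails for all large bounds. The computation behind this also produces $n$ points in the real plane, with $O(n^{2/3})$ on any line, which span only $(0.137\ldots+o(1))n^2$ lines.
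\end{abstract}

\section{Introduction}

Let $K$ be a field, $V=K^\ell$ and $S=K[x_1,\dots,x_\ell]$. Let $\A$ be a finite set of linear hyperplanes $H=\ker\alpha_H$ in $V$. For a multiplicity $m:\A\to\Z_{\ge0}$, Ziegler \cite{zie1} introduced the graded module
\[
\sD(\A,m)=\{\theta\in\Der_S\mid \alpha_H^{m(H)}\text{ divides }\theta(\alpha_H)\text{ for all }H\in\A\}.
\]
The degree of a homogeneous $\theta$ is the degree of the polynomials $\theta(x_i)$. When the module is free, the degrees of a homogeneous basis are its {\bf exponents}. We write $\sD(\A)=\sD(\A,1)$ and $\theta_E=\sum x_i\partial_i$.

Terao \cite{ter} proved that every constant multiplicity on a Coxeter arrangement is free. From this Yoshinaga \cite{yos1} deduced the freeness of the extended Shi and Catalan arrangements. In types $\mathsf{A,D,E}$ the underlying arrangement is defined by the shortest vectors of a lattice. We ask what remains true for other lattices and longer vectors. The answers over $\F_q[t]$ and over $\Z$ are opposite.

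Let $k=\F_q$, and let $K$ be an algebraically closed field containing $k$. Fix $\ell\ge2$ and integers $d_1,\dots,d_\ell\ge0$, and put $e=d_1+\dots+d_\ell$. With an indeterminate $T$, set
\begin{align*}
U&=\{(a_1,\dots,a_\ell)\in k[T]^\ell\mid \deg a_i\le d_i\},\\
U^-&=\{(a_1,\dots,a_\ell)\in k[T]^\ell\mid \deg a_i< d_i\}.
\end{align*}
Call $t\in K$ {\bf admissible} if $[k(t):k]>e$. This includes all transcendental $t$. For $u=(a_i)\in U$ put $u_t=\sum a_i(t)x_i$. The {\bf arrangement of bounded height} is
\[
\A_t=\{\ker u_t\mid 0\ne u\in U\}.
\]
Its intersection lattice is the same for all admissible $t$. Each $H\in\A_t$ is defined by a vector $(a_i)\in U$ whose entries have no common factor, and this vector is unique up to $k^*$. Define
\[
\delta(H)=\min_{a_i\neq 0}\,(d_i-\deg a_i),\qquad m_j(H)=q^{\,j+\delta(H)}\quad(j\ge1).
\]

Write $[s]=t^{q^s}-t$, and expand
\[
P(Y)=\prod_{u\in U^-}(Y-u_t)=\sum_{s=0}^{e}P_sY^{q^s}\qquad(P_s\in S).
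\]
For transcendental $t$ and $j\ge1$ define
\begin{equation}\label{theta}
F_j(Y)=\sum_{s=0}^{e}\frac{P_s^{q^j}}{[s+j]}\,Y^{q^{s+j}},\qquad
\theta_j=\sum_{i=1}^{\ell}F_j(x_i)\,\partial_i .
\end{equation}
The derivation $\theta_j$ is homogeneous of degree $q^{e+j}$. Our first two results are the following.

\begin{theorem}\label{main}
Let $t$ be transcendental over $k$.

{\rm (i)} The derivations $\theta_E,\theta_1,\dots,\theta_{\ell-1}$ form a basis of $\sD(\A_t)$. The exponents are $1,q^{e+1},\dots,q^{e+\ell-1}$.

{\rm (ii)} For every $j\ge1$, the derivations $\theta_j,\dots,\theta_{j+\ell-1}$ form a basis of $\sD(\A_t,m_j)$. The exponents are $q^{e+j},\dots,q^{e+j+\ell-1}$.
\end{theorem}

\begin{theorem}\label{between}
Let $t$ be transcendental. Increase one $d_i$ by $1$, and let $\A'_t\supset\A_t$ and $m'_j$ be the resulting arrangement and multiplicities. Extend $m_j$ by zero to $\A'_t$.

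{\rm (i)} Every $\B$ with $\A_t\subset\B\subset\A'_t$ is free, with exponents
\[
1,\quad q^{e+1}+|\B\setminus\A_t|,\quad q^{e+2},\ \dots,\ q^{e+\ell-1}.
\]

{\rm (ii)} Every multiplicity $m$ with $m_j\le m\le m'_j$ is free, with exponents
\[
q^{e+j}+\sum_H\bigl(m(H)-m_j(H)\bigr),\quad q^{e+j+1},\ \dots,\ q^{e+j+\ell-1}.
\]
\end{theorem}

Next we delete hyperplanes in an arbitrary pattern. Let $\hat V=\Hom_k(U,K)$, a space of dimension $e+\ell$ on which the elements of $U$ are linear forms. Let $\hat\A$ be the arrangement of all their kernels. A hyperplane $H\in\A_t$ with $\delta(H)=0$ comes from exactly one hyperplane of $\hat\A$. Choose any set $\mathcal R$ of such hyperplanes, and put
\[
\B_t=\A_t\setminus\mathcal R,\qquad \hat\B=\hat\A\setminus\mathcal R .
\]
For a flat $X$ of $\A_t$ let $U_X=\{u\in U\mid u_t|_X=0\}$. Let $\hat\B_X$ consist of the members of $\hat\B$ defined by elements of $U_X$. Neither $\hat\B$ nor the collection of the $\hat\B_X$ depends on $t$.

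\begin{theorem}\label{lift}
Let $\ell\ge3$ and let $t$ be admissible. The following are equivalent.

{\rm (a)} $\hat\B$ is free.

{\rm (b)} $\B_t$ is free, and $\hat\B_X$ is free for every flat $X$ of $\A_t$ of codimension two.

\noindent
When they hold, the exponents of $\hat\B$ are those of $\B_t$ together with $q,q^2,\dots,q^e$.
\end{theorem}

For $\ell=3$ the theorem relates a line arrangement to an arrangement whose rank may be arbitrarily large.

\begin{corollary}\label{constant}
Let $\ell\ge3$. Suppose that for every flat $X$ of codimension two with $\dim_kU_X\ge3$, some $k$-hyperplane of $U_X$ contains no vector defining a member of $\mathcal R$. Then $\B_t$ is free either for all admissible $t$ or for none.
\end{corollary}

Finally we turn to the integers. For a lattice $L$ in a Euclidean space let
\[
\A(L,R)=\{v^\perp\mid v\in L,\ 0<|v|\le R\}.
\]

\begin{theorem}\label{integers}
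Let $L$ have rank three and put $n=|\A(L,R)|$. Let $X$ run over the flats of codimension two, and let $n_X$ be the number of planes containing $X$. As $R\to\infty$, one has $\max n_X=O(n^{2/3})$ and
\[
\frac1{n^2}\sum_X1\longrightarrow\frac{9\zeta(3)}{8\pi^2}\approx0.1370,\qquad
\frac1{n^2}\sum_X(n_X-1)\longrightarrow\frac{33\zeta(3)}{16\pi^2}\approx0.2512 .
\]
For every lattice $L$ of rank at least three, $\A(L,R)$ is not free when $R$ is large.
\end{theorem}

\begin{remark}
For $e=0$ the arrangement $\A_t$ consists of all hyperplanes defined over $k$, and its basis $\sum x_i^{q^s}\partial_i$ is classical \cite[Chapter 4]{ort}. For algebraic $t$, the point sets dual to $\A_t$ were introduced and counted by Jena and Van de Voorde \cite{jvv}, as linear sets of small size. When $\ell=3$ and $[k(t):k]=e+1$ they are blocking sets, and the freeness of $\A_t$ can then be deduced from \cite{yos2}. We know no earlier source for formula (\ref{theta}), for the statements on multiplicities, or for Theorem \ref{lift}.
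\end{remark}

\begin{remark}
Terao's bases come from inverting the primitive derivation. In type $\mathsf A$ this amounts to integrating a power of $\prod(Y-x_i)$ \cite{bam,suy,fwy}; for the Shi and Catalan arrangements of all types see \cite{suyama}. Formula (\ref{theta}) has the same shape, since $F_j$ is an integral of $P^{q^j}$ for the difference operator of Carlitz \cite{car}.

There is also a Catalan arrangement here. Adjoin a coordinate $z$ with degree bound $j-1$. By Theorem \ref{main} the new arrangement is free with exponents $1,q^{e+j},\dots,q^{e+j+\ell-1}$. By Lemma \ref{count} in rank two, exactly $m_j(H)$ of its hyperplanes meet $z=0$ in $H$. So it extends $(\A_t,m_j)$ just as an extended Catalan arrangement extends a Coxeter multiarrangement. Theorem \ref{between} corresponds to the ideal-Shi theorem of Abe and Terao \cite{abt}, except that every intermediate subset is allowed.
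\end{remark}

\begin{remark}
The question behind this work is Terao's conjecture that, over a fixed field, freeness depends only on the intersection lattice \cite[Conjecture 4.138]{ort}. It holds for at most seventeen complex lines \cite{mss}. Tsujie \cite{tsu}, following an idea of Ziegler \cite{zie2}, has disproved it over $\F_{121}$. He reduces a free arrangement over a cubic field at two primes, and at one of them a Frobenius derivation destroys freeness. Corollary \ref{constant} shows that this cannot happen for the families considered there, at any prime of $\F_q[t]$ of degree greater than $e$.

We fall short of the conjecture itself. We do not decide it in characteristic zero, we obtain no new counterexample, and Corollary \ref{constant} compares only the realizations $\B_t$.
\end{remark}

\begin{remark}
By Beck's theorem \cite{bec}, $n$ points in the real plane with at most $n-r$ on a line span at least $crn$ lines. Erd\H{o}s \cite{erd} tentatively suggested that $c$ might be asymptotically $1/6$, the value given by points on cubic curves; see \cite{dez} for lower bounds. The points dual to $\A(L,R)$ show that $c\le 9\zeta(3)/8\pi^2<1/6$. The lattice point count uses standard methods (compare \cite{sch}), but we have not seen this consequence recorded.
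\end{remark}

\section{Notation and preliminaries}

Except in Theorem \ref{integers}, $t$ is admissible. Put $N=e+\ell$, so that $\dim_kU=N$ and $\dim_kU^-=e$.

Every minor of a matrix with rows in $U$ is a polynomial of degree at most $e$. It vanishes at $t$ only if it is zero. Hence vectors in $U$ are independent over $k(T)$ exactly when the corresponding forms $u_t$ are independent over $K$. In particular $u\mapsto u_t$ is injective, and the intersection lattice and the spaces $U_X$ do not depend on $t$. We write $U_t$ and $U^-_t$ for the images of $U$ and $U^-$ in $S$.

If $u\in U$ has entries without common factor and defines $H$, then
\begin{equation}\label{UH}
\begin{aligned}
U_H&=\{cu\mid c\in k[T],\ \deg c\le\delta(H)\},\\
U_H\cap U^-&=\{cu\mid c\in k[T],\ \deg c<\delta(H)\}.
\end{aligned}
\end{equation}

A {\bf $q$-polynomial} is an element $G=\sum c_sY^{q^s}$ of $S[Y]$. It defines a $k$-linear map $S\to S$. A monic polynomial whose roots are simple and form a $k$-vector space is a $q$-polynomial; this applies to $P$. Carlitz's operator is
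\[
\Delta G(Y)=G(tY)-tG(Y)=\sum_s[s]\,c_sY^{q^s}.
\]
For transcendental $t$ we therefore have
\begin{equation}\label{integral}
\Delta F_j=P^{q^j}.
\end{equation}
For every admissible $t$, we have $[s]\ne0$ when $1\le s\le e$. We put
\[
\theta_G=\sum_iG(x_i)\partial_i .
\]

We use the following facts from \cite[Chapter 4]{ort}. The module $\sD(\A)$ is reflexive, and its localization at a point depends only on the hyperplanes through that point. If $\A$ is free, so is the subarrangement of all hyperplanes containing a given subspace; we call this a localization of $\A$. Supersolvable arrangements are free. The characteristic polynomial of a free arrangement has the exponents as its roots. We also need two criteria.

\begin{theorem}[Saito, Ziegler \cite{zie1}]\label{SZ}
Homogeneous $S$-independent elements $\xi_1,\dots,\xi_\ell$ of $\sD(\A,m)$ form a basis if $\sum\deg\xi_i=\sum_Hm(H)$.
\end{theorem}

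A sheaf on projective space {\bf splits} if it is a direct sum of line bundles. The next result extends Horrocks' criterion.

\begin{theorem}[Abe, Yoshinaga \cite{aby}]\label{AY}
Let $K$ be algebraically closed and $r\ge3$. A reflexive sheaf on $\PP^r_K$ splits if its restriction to some hyperplane splits.
\end{theorem}

\section{Proofs of the theorems}

\begin{lemma}\label{count}
One has
\[
|\A_t|=1+q^{e+1}+\dots+q^{e+\ell-1},\qquad
\sum_{H\in\A_t}q^{\delta(H)}=q^e+\dots+q^{e+\ell-1}.
\]
\end{lemma}

\begin{proof}
The sets $U_H\setminus\{0\}$ partition $U\setminus\{0\}$. By (\ref{UH}),
\[
\sum_H(q^{\delta(H)+1}-1)=q^{e+\ell}-1,\qquad \sum_H(q^{\delta(H)}-1)=q^e-1 .
\]
Solve these two linear equations for $|\A_t|$ and $\sum q^{\delta(H)}$.
\end{proof}

Call a $q$-polynomial $G$ {\bf good} if $\Delta G$ vanishes on $U^-_t$. The polynomial $Y$ is good, and $\theta_Y=\theta_E$. By (\ref{integral}), each $F_j$ is good.

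\begin{lemma}\label{good}
If $G$ is good, then $\theta_G(u_t)=G(u_t)$ for all $u\in U$. In particular $\theta_G\in\sD(\A_t)$.
\end{lemma}

\begin{proof}
For $0\le a<d_i$ we have $t^ax_i\in U^-_t$, so $G(t^{a+1}x_i)=tG(t^ax_i)$. It follows that
\[
G(t^ax_i)=t^aG(x_i)=\theta_G(t^ax_i)\qquad(0\le a\le d_i).
\]
These forms span $U_t$ over $k$, and both sides of the asserted identity are $k$-linear in $u$. Finally $G(u_t)$ is divisible by $u_t$.
\end{proof}

\begin{lemma}\label{indep}
Let $j\ge0$. Let $G_1,\dots,G_\ell\in S[Y^{q^j}]$ be nonzero good $q$-polynomials whose degrees in $Y$ are distinct and less than $q^{N+j}$. Then $\theta_{G_1},\dots,\theta_{G_\ell}$ are independent over $S$.
\end{lemma}

\begin{proof}
Suppose that $\sum c_i\theta_{G_i}=0$. Write $\sum c_iG_i=G(Y^{q^j})$, so that $\deg G<q^N$. By Lemma \ref{good}, $G$ vanishes at the $q^N$ distinct elements $u_t^{q^j}$ of the domain $S$. Thus $G=0$. Since the degrees of the $G_i$ are distinct, all $c_i$ vanish.
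\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Apply Lemmas \ref{good} and \ref{indep} to $Y,F_1,\dots,F_{\ell-1}$. By Lemma \ref{count} the degrees add up to $|\A_t|$, so Theorem \ref{SZ} applies.

(ii) Let $H\in\A_t$ be defined by $\alpha\in U_t$, and put $\delta=\delta(H)$. By (\ref{UH}), exactly $q^\delta$ elements of $U_t^-$ are multiples of $\alpha$. So $P(\alpha Y)$ is divisible by $\alpha^{q^\delta}$ in $S[Y]$. Each coefficient $P_s\alpha^{q^s}$ is then divisible by $\alpha^{q^\delta}$. By Lemma \ref{good},
\[
\theta_i(\alpha)=\sum_{s=0}^e\frac{(P_s\alpha^{q^s})^{q^i}}{[s+i]}\in\alpha^{q^{\delta+i}}S .
\]
Thus $\theta_i\in\sD(\A_t,m_j)$ for all $i\ge j$. Lemma \ref{indep} applies to $F_j,\dots,F_{j+\ell-1}$. Their degrees add up to $\sum m_j(H)$ by Lemma \ref{count}. Now use Theorem \ref{SZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{between}]
Let $F'_i$ and $\theta'_i$ be given by (\ref{theta}) for the larger bounds. The polynomial $F'_i$ has degree $q^{e+i+1}$. It is also good for the original bounds, because $U^-$ is contained in the new $U^-$.

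In case (i) put $g=\prod_{H\in\B\setminus\A_t}\alpha_H$, and take
\[
\theta_E,\quad g\theta_1,\quad \theta'_1,\ \dots,\ \theta'_{\ell-2}.
\]
In case (ii) put $g=\prod_H\alpha_H^{m(H)-m_j(H)}$, and take
\[
g\theta_j,\quad\theta'_j,\ \dots,\ \theta'_{j+\ell-2}.
\]
By Theorem \ref{main} these derivations lie in the required module. They are independent by Lemma \ref{indep}, and their degrees have the right sum by Lemma \ref{count}. Theorem \ref{SZ} finishes the proof.
\end{proof}

For algebraic $t$ some denominators in (\ref{theta}) may vanish. The next lemma avoids them.

\begin{lemma}\label{monic}
For each $r>e$ there is a good $q$-polynomial $G_r$ which is monic in $Y$ and homogeneous of degree $q^r$ in $x_1,\dots,x_\ell,Y$. The derivations $\theta_E,\theta_{G_{e+1}},\dots,\theta_{G_{N-1}}$ form a basis of $\sD(\A_t)$ for every admissible $t$.
\end{lemma}

\begin{proof}
For $i>e$, the $q$-polynomial $P^{q^{i-e}}$ is monic and homogeneous of degree $q^i$. It has no linear term and vanishes on $U^-_t$. Subtract from $P^{q^{r-e}}$ suitable homogeneous $S$-multiples of these polynomials for $i=r-1,\dots,e+1$. We obtain a homogeneous polynomial
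\[
Y^{q^r}+\sum_{s=1}^ec_sY^{q^s}
\]
vanishing on $U^-_t$. Set
\[
G_r=Y^{q^r}+[r]\sum_{s=1}^e\frac{c_s}{[s]}\,Y^{q^s}.
\]
Then $\Delta G_r$ is $[r]$ times the preceding polynomial, so $G_r$ is good. The last assertion follows as in Theorem \ref{main} (i).
\end{proof}

\begin{lemma}\label{plane}
Let $\E$ be a reflexive sheaf on $\PP^r_K$, and let $\Pi\subset\PP^r_K$ be a projective plane. If $\E$ is locally free at every point of $\Pi$ and $\E|_\Pi$ splits, then $\E$ splits.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=2$ being trivial. Dualizing a presentation of $\E^\vee$ gives an exact sequence
\[
0\to\E\to\mathcal F_0\to\mathcal F_1\to\mathcal C\to0
\]
with $\mathcal F_0$ and $\mathcal F_1$ locally free. Near $\Pi$ the presentation splits locally, so $\mathcal C$ is locally free there. Hence no associated point of $\mathcal C$ lies in $\Pi$.

Choose a hyperplane $\Pi'\supset\Pi$ containing no associated point of $\mathcal C$. The sequence stays exact on $\Pi'$, so $\E|_{\Pi'}$ is reflexive. It splits by induction, and Theorem \ref{AY} applies.
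\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $\hat S$ be the coordinate ring of $\hat V$. The map $u\mapsto u_t$ induces a surjection $\hat S\to S$, which identifies $V$ with a subspace of $\hat V$. Put $\T=\Hom_k(U,S)$. Restriction to $V$ is a surjection
\[
\rho:\Der_{\hat S}=\Hom_k(U,\hat S)\longrightarrow\T .
\]
We regard $\Der_S$ as a submodule of $\T$ by sending $\theta$ to the map $u\mapsto\theta(u_t)$.

\smallskip
{\it Step 1: the full arrangements.}
The derivations $u\mapsto u^{q^s}$, $0\le s<N$, form a basis of $\sD(\hat\A)$. This is Lemma \ref{monic} in rank $N$ with all bounds zero. Let $\phi_s\in\T$ be their restrictions. They are independent over $S$, since a nonzero polynomial of degree less than $q^N$ cannot vanish on $U_t$.

We have $\phi_0=\theta_E$. By Lemma \ref{good}, $\theta_{G_r}$ equals $\phi_r$ plus an $S$-combination of the $\phi_s$ with $s<r$. Therefore Lemma \ref{monic} gives
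\begin{equation}\label{full}
\rho(\sD(\hat\A))=\sD(\A_t)\oplus\Phi,\qquad \Phi=S\phi_1\oplus\dots\oplus S\phi_e .
\end{equation}
Comparing ranks shows that $\Der_S\cap\Phi=0$.

\smallskip
{\it Step 2: the subarrangements in codimension one.}
We claim that
\begin{equation}\label{local}
\rho(\sD(\hat\B))_{\mathfrak p}=\sD(\B_t)_{\mathfrak p}\oplus\Phi_{\mathfrak p}
\end{equation}
for every prime $\mathfrak p\subset S$ of height one.

Let $g\in\hat S$ be the product of the forms defining the members of $\mathcal R$. Multiplication by $g$ maps $\sD(\hat\B)$ into $\sD(\hat\A)$, and multiplication by $g|_V$ maps $\sD(\B_t)$ into $\sD(\A_t)$. If $g|_V\notin\mathfrak p$, then (\ref{local}) follows from (\ref{full}).

Otherwise $\mathfrak p=(u_t)$, where $u$ defines some $H\in\mathcal R$. Since $\delta(H)=0$, we have $U_H=ku$. So all other forms defining $\hat\A$ become units in $S_{\mathfrak p}$, and
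\[
\rho(\sD(\hat\A))_{\mathfrak p}=\{\xi\in\T_{\mathfrak p}\mid\xi(u)\in\mathfrak pS_{\mathfrak p}\},\qquad
\rho(\sD(\hat\B))_{\mathfrak p}=\T_{\mathfrak p}.
\]
By (\ref{full}), the right side of (\ref{local}) contains the first of these modules. It also contains an element $\xi$ with $\xi(u)=1$, because $\sD(\B_t)_{\mathfrak p}=(\Der_S)_{\mathfrak p}$. Hence it equals $\T_{\mathfrak p}$. This proves the claim.

\smallskip
{\it Step 3: {\rm (a)} implies {\rm (b)}.}
The free module $\sD(\hat\B)\otimes_{\hat S}S$ maps onto $\rho(\sD(\hat\B))$. Both have rank $N$, so the map is an isomorphism. Thus $\rho(\sD(\hat\B))$ and $\sD(\B_t)\oplus\Phi$ are reflexive submodules of $\T$. By (\ref{local}) they are equal.

So $\sD(\B_t)$ is a graded direct summand of a free module, and hence is free. The statement on exponents follows as well. Each $\hat\B_X$ is a localization of $\hat\B$, so it is free.

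\smallskip
{\it Step 4: {\rm (b)} implies {\rm (a)}.}
Let $V^\circ$ be the complement in $V$ of the flats of $\A_t$ of codimension three. For $v\in V^\circ$, the space $\{u\in U\mid u_t(v)=0\}$ is contained in $U_X$ for some flat $X$ of codimension two. The hyperplanes of $\hat\B$ through $v$ therefore form a localization of $\hat\B_X$, which is free. So $\sD(\hat\B)$ is locally free at every point of $V^\circ$.

The argument of Step 3 now applies over $V^\circ$. It shows that the restriction of $\sD(\hat\B)$ to $V^\circ$ coincides with that of the graded free module $\sD(\B_t)\oplus\Phi$.

Choose a three-dimensional subspace $W\subset V$ with $W\setminus\{0\}\subset V^\circ$. Let $\E$ be the reflexive sheaf on $\PP(\hat V)$ associated with $\sD(\hat\B)$. It is locally free along $\PP(W)$ and splits on $\PP(W)$. By Lemma \ref{plane} it splits. Since $\sD(\hat\B)$ is reflexive, it equals $\bigoplus_iH^0(\E(i))$, which is free.
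\end{proof}

\begin{proof}[Proof of Corollary \ref{constant}]
If $\dim_kU_X=2$, then $\hat\B_X$ has rank at most two and is free. Otherwise let $U'\subset U_X$ be the given $k$-hyperplane. All nonzero elements of $U'$ define members of $\hat\B_X$, and these form a supersolvable arrangement. Any two independent elements of $U_X$ have a nonzero linear combination in $U'$. So either this arrangement is all of $\hat\B_X$, or it is the localization at a modular coatom. In both cases $\hat\B_X$ is supersolvable.

By Theorem \ref{lift}, $\B_t$ is free if and only if $\hat\B$ is free. The latter condition does not involve $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integers}]
Scale $L$ to have covolume $1$. Implied constants may depend on $L$. The members of $\A(L,R)$ correspond to the pairs $\pm v$ of primitive vectors with $|v|\le R$. Hence
\begin{equation}\label{n}
n\sim\frac{2\pi}{3\zeta(3)}R^3 .
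\end{equation}
By partial summation, the averages of $|v|/R$ and $|v|^3/R^3$ over these vectors tend to $3/4$ and $1/2$. The flats $X$ correspond to the planes spanned by two such vectors. A plane contains $O(R^2)$ lattice vectors of norm at most $R$, so $n_X=O(n^{2/3})$.

Let $v$ be primitive with $|v|\le R$, and let $\frac34|v|\le r\le R$. Let $\nu(v,r)$ be the number of planes spanned by $v$ and a lattice vector of norm at most $r$. We claim that, uniformly in $v$ and $r$,
\begin{equation}\label{nu}
\nu(v,r)=\frac3\pi\Bigl(|v|r^2-\frac{|v|^3}{12}\Bigr)+o(R^3).
\end{equation}

Each class in $L/\Z v$ has a unique representative $w$ in the slab
\[
-|v|^2/2<\langle w,v\rangle\le|v|^2/2,
\]
and $w$ is a shortest vector of its class. The lattice planes through $v$ correspond to the pairs of opposite primitive classes.

Suppose that the class of $w$ is primitive and that $|av+bw|\le r$ for some integers $a$ and $b\ne0$. If $|b|=1$, then $|w|\le r$. If $|b|\ge2$, then $w$ has distance at most $r/2$ from $\mathbb Rv$, and
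\[
|w|^2\le r^2/4+|v|^2/4\le r^2 .
\]
Let $\Omega$ be the intersection of the slab with the ball of radius $r$. We have shown that $2\nu(v,r)$ is the number of points of $L\cap\Omega$ with primitive class. By M\"obius inversion,
\[
2\nu(v,r)=\sum_{i\ge1}\mu(i)M_i,
\]
where $M_i$ is the number of nonzero points of $\Z v+iL$ in $\Omega$.

The lattice $\Z v+iL$ is a union of $i$ cosets of $iL$. The set $\Omega$ is convex and lies in a ball of radius $R$. So for fixed $i$,
\[
M_i=\frac{{\rm vol}\,\Omega}{i^2}+O_i(R^2),\qquad
{\rm vol}\,\Omega=\pi\Bigl(|v|r^2-\frac{|v|^3}{12}\Bigr).
\]

For large $i$, project $L$ to $v^\perp$. The image has covolume $1/|v|$. Its nonzero vectors have length at least $c/|v|$, where $c$ is the least length of a nonzero vector in $\bigwedge^2L$. The number $M_i$ is at most the number of its nonzero vectors of length at most $R/i$. Hence
\[
M_i=O(R^3/i^2+R^2/i),\qquad M_i=0\quad\text{for } i>R^2/c .
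\]
The terms with $i>i_0$ thus contribute $O(R^3/i_0+R^2\log R)$. Since $i_0$ is arbitrary and $\sum\mu(i)/i^2=6/\pi^2$, we obtain (\ref{nu}).

Summing $\nu(v,R)$ over the pairs $\pm v$ gives
\[
\sum_Xn_X\sim\Bigl(\frac34-\frac1{24}\Bigr)\frac3\pi R^3n=\frac{17}{24}\cdot\frac3\pi R^3n .
\]
Next order the pairs $\pm v$ by length. For each of them count the planes spanned by $v$ and an earlier vector. The sum of these counts is $\sum_X(n_X-1)$. For $|v|\ge4$ the count lies between $\nu(v,|v|-1)$ and $\nu(v,|v|)$. Therefore
\[
\sum_X(n_X-1)\sim\frac{11}{12}\cdot\frac12\cdot\frac3\pi R^3n=\frac{11}{24}\cdot\frac3\pi R^3n .
\]
By (\ref{n}), $\frac3\pi R^3\sim\frac{9\zeta(3)}{2\pi^2}n$. This gives the second limit, and subtracting the two sums gives the first.

If $\A(L,R)$ is free with exponents $1,a,b$, then $a+b=n-1$ and
\[
\sum_X(n_X-1)=a+b+ab\le n-1+\frac{(n-1)^2}4 .
\]
Since $33\zeta(3)/16\pi^2>1/4$, this fails for large $R$. In higher rank, fix a primitive sublattice $L'\subset L$ of rank three. Up to a trivial factor, $\A(L',R)$ is a localization of $\A(L,R)$. So $\A(L,R)$ is not free for large $R$.
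\end{proof}

\begin{example}
Let $q=2$ and $(d_1,d_2,d_3)=(1,1,0)$, with coordinates $x,y,z$. Then
\[
P(Y)=Y^4+(x^2+xy+y^2)Y^2+xy(x+y)Y,
\]
and for transcendental $t$,
\[
F_1(Y)=\frac{Y^8}{t^8+t}+\frac{(x^2+xy+y^2)^2\,Y^4}{t^4+t}+\frac{x^2y^2(x+y)^2\,Y^2}{t^2+t}.
\]
The arrangement $\A_t$ has $25$ planes and exponents $1,8,16$. The multiplicity $m_1$ equals $4$ on the planes $x=0$, $y=0$, $x+y=0$, and equals $2$ on the other $22$. Its exponents are $8,16,32$.
\end{example}

\begin{example}
Let $\ell=3$ and let all $d_i\ge1$. Regard $U$ as the space of sections of $\bigoplus\mathcal O(d_i)$ on $\PP^1_k$. For a flat $X$ of codimension two, $U_X$ is the space of sections of a subbundle $\mathcal O(a)\oplus\mathcal O(b)$ with $a,b\ge0$. The quotient has positive degree, so $a+b\le e-1$. By Lemma \ref{count}, at most $q^e+1$ planes contain $X$.

A modular flat of codimension two would lie on at least $q^{e+1}+1$ planes, so $\A_t$ is not supersolvable. It is not projectively rigid either, because $t$ is a cross ratio of four of its planes. The smallest case is $q=2$ and $d_1=d_2=d_3=1$. It is a one-parameter family of $49$ planes with exponents $1,16,32$.
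\end{example}

\end{document}
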